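\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title[Critical embeddings on weighted Sobolev spaces]{Best constants and extremals for the critical Sobolev and Adams-Trudinger-Moser embeddings on weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two critical embeddings of the weighted Sobolev spaces $X^{k,p}_R$ without boundary conditions, for every order $k$, every $p>1$ and arbitrary real power weights. In the Sobolev case we obtain the inequality with its best constant, and show that extremals exist below a threshold radius and do not exist above it. For one family of weights the constant is computed for all $k$ and $p$. In the Adams-Trudinger-Moser case we find the optimal exponent for all weights, and prove that the supremum is finite and attained up to and including that exponent.
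\end{abstract}

\maketitle

\section{Introduction}

Sobolev spaces on an interval with power weights are the natural setting for radial solutions of $p$-Laplace, Hessian and polyharmonic equations; see \cite{CFM,FSM,DMO}. Their embedding theorems end at a critical growth, where compactness is lost. At that growth one would like to know the best constant and whether it is attained.

Let $k\geq1$, $0<R<\infty$ and $\alpha_0,\ldots,\alpha_k\in\R$. Write $L^p_\alpha=L^p((0,R),r^\alpha\mathrm dr)$, and let $X^{k,p}_R=X^{k,p}_R(\alpha_0,\ldots,\alpha_k)$ be the space of $u\in W^{k,p}_{\mathrm{loc}}(0,R)$ for which
\[
\|u\|_{X^{k,p}_R}^p=\sum_{j=0}^k\|u^{(j)}\|^p_{L^p_{\alpha_j}}<\infty.
\]
The behavior of the $j$th term under dilations is measured by
\[
\sigma_j:=\frac{\alpha_j-jp+1}{p}.
\]
Extending \cite{FSM,DMO}, do \'O, Lu and Ponciano \cite[Theorems 1.1 and 1.2]{DLP} proved the following.

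\begin{theorem}\label{thA}
Let $p\geq1$, $\sigma_k>0$ and $\theta\geq\alpha_k-kp$. Then $X^{k,p}_R\hookrightarrow L^q_\theta$ for $1\leq q\leq p^*:=(\theta+1)/\sigma_k$, compactly when $q<p^*$.
\end{theorem}

When $\sigma_k=0$ every finite $q$ is allowed, and the relevant quantity is
\[
\ell_\mu:=\sup_{\|u\|_{X^{k,p}_R}\leq1}\int_0^Re^{\mu|u|^{p/(p-1)}}r^\theta\dd r.
\]

\begin{theorem}\label{thB}
Let $p>1$, $\sigma_k=0$, $\theta>-1$ and $\mu_0=(\theta+1)[(k-1)!]^{p/(p-1)}$. For $\mu<\mu_0$ the supremum $\ell_\mu$ is finite and attained. If $\sigma_j>0$ for all $j<k$, then $\ell_\mu=\infty$ for $\mu>\mu_0$.
\end{theorem}

Theorem \ref{thA} gives neither the constant nor extremals at $q=p^*$. On the half-line, the best constant for $k=1$ is due to Bliss \cite{Bliss}. For higher orders, de Oliveira and Silva \cite{OS1,OS2} treated $p=2$ with a polyharmonic norm.

Theorem \ref{thB} leaves out $\mu=\mu_0$. Finiteness at $\mu_0$ is obtained in \cite[Theorem 1.3]{DLP} only for $k=1$, $p\geq2$ and functions with $u(R)\leq Au(r)$. Critical inequalities under boundary conditions or on the half-line appear in \cite{OO,DMO,DLP,DLP2}. Critical extremals for first order problems with $u(R)=0$ were found in \cite{CC,HL,OO,PO}. We are not aware of a result giving critical extremals in $X^{k,p}_R$.

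\subsection{Description of the main results}
From now on $p>1$. We begin with the Sobolev case. Let $\sigma_k>0$ and $\theta>\alpha_k-kp$, so that $p^*>p$, and set
\[
S_R:=\inf_{u\in X^{k,p}_R\setminus\{0\}}\frac{\|u\|^p_{X^{k,p}_R}}{\|u\|^p_{L^{p^*}_\theta}},\qquad \delta:=\min_{j<k}(\sigma_j-\sigma_k),\qquad J:=\{j:\sigma_j=\sigma_k\}.
\]
The dilation invariant terms define the limiting constant
\begin{equation}\label{defS}
S:=\inf_{u\in C_0^\infty(0,\infty)\setminus\{0\}}\frac{\sum_{j\in J}\int_0^\infty|u^{(j)}|^pr^{\alpha_j}\dd r}{\left(\int_0^\infty|u|^{p^*}r^\theta\dd r\right)^{p/p^*}}.
\end{equation}
Suppose $\delta\geq0$. If $J=\{0,\ldots,k\}$, put $\Pi=0$. Otherwise let $d$ be the least index outside $J$, and let $\Pi$ be the minimum of the quotient defining $S_R$ over the nonzero polynomials of degree less than $d$, with $\Pi=\infty$ if $d=0$. The number $\Pi$ does not depend on $R$.

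\begin{theo}\label{th1}
Let $\alpha_0,\ldots,\alpha_k\in\R$, $\sigma_k>0$ and $\theta>\alpha_k-kp$.

\noindent$\mathrm{(a)}$ If $\delta<0$, then $X^{k,p}_R\hookrightarrow L^{p^*}_\theta$ is compact and $S_R$ is attained for every $R$.

\noindent$\mathrm{(b)}$ If $\delta\geq0$, there is $R_*\in(0,\infty]$ with the following properties. For $R<R_*$ we have $S_R<S$, and $S_R$ is attained. For $R\geq R_*$ we have $S_R=S$. For $R>R_*$, $S_R$ is not attained. Moreover, $R_*<\infty$ if and only if $\Pi>S$; this is always so when $\delta>0$.

\noindent$\mathrm{(c)}$ If $0<\delta<\sigma_k/(p-1)$, then $S_{R_*}$ is attained. There are weights with $\delta>0$ for which $S_{R_*}$ is not attained.
\end{theo}

\begin{remark}
For $\delta>0$, rescaling the equality $S_{R_*}=S$ gives the sharp form of Theorem \ref{thA}: for every $R$ and every $u\in X^{k,p}_R$,
\[
S\|u\|^p_{L^{p^*}_\theta}\leq\|u^{(k)}\|^p_{L^p_{\alpha_k}}+\sum_{j<k}\Big(\frac{R_*}R\Big)^{p(\sigma_j-\sigma_k)}\|u^{(j)}\|^p_{L^p_{\alpha_j}}.
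\]
Here $S$ cannot be increased and $R_*$ cannot be decreased. If all $\alpha_j=N-1$, then $\delta=1$ and the condition in $\mathrm{(c)}$ is $N>kp+p(p-1)$.
\end{remark}

Next we identify $S$ when $J=\{k\}$, which covers $\delta>0$. Extremals for \eqref{defS} are understood in the completion of $C_0^\infty(0,\infty)$ with respect to the numerator.

\begin{theo}\label{th2}
Let $\sigma_k>0$, $\theta>\alpha_k-kp$ and $J=\{k\}$. Then $S$ is attained, and the extremal is unique up to the changes $u\mapsto cu(\lambda\,\cdot)$ with $c\neq0$, $\lambda>0$. If $\theta=\alpha_k-k$, the extremal is
\[
U(r)=(1+r)^{-a},\qquad a=\frac{\alpha_k-kp+1}{p-1},
\]
and
\[
S=(a)_k^{p-1}\,(\theta+1)_k\,B(\theta+1,a+k)^{1-p/p^*}.
\]
\end{theo}

In the Adams-Trudinger-Moser case the answer is complete. Put
\[
\nu:=\min_{1\leq j\leq k}\big\{\sigma_j+(jp-1)\min\{\sigma_0,0\}\big\},\qquad J_0:=\{j:\sigma_j=0\},
\]
and
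\[
\mu_*:=\begin{cases}
0&\text{if }\nu>0,\\
(\theta+1)\Big(\sum_{j\in J_0}[(j-1)!]^p\Big)^{\frac1{p-1}}&\text{if }\nu=0\text{ and }\sigma_0>0,\\
\infty&\text{otherwise}.
\end{cases}
\]

\begin{theo}\label{th3}
Let $\alpha_0,\ldots,\alpha_k\in\R$, $\theta>-1$ and $0<\mu<\infty$. Then
\[
\ell_\mu<\infty\quad\Longleftrightarrow\quad\mu\leq\mu_*.
\]
Whenever $\ell_\mu$ is finite it is attained, and every maximizing sequence has a subsequence converging in $X^{k,p}_R$.
\end{theo}

\begin{remark}
If $\sigma_k=0$ and $\sigma_j>0$ for $j<k$, then $\mu_*=\mu_0$. So the critical case of Theorem \ref{thB} holds, with extremals, for all $k$ and $p$ and with no condition at $r=R$. If $\sigma_k=0$ and some other $\sigma_j\leq0$, then $\mu_*>\mu_0$.
\end{remark}

\begin{remark}
In the Sobolev case two points are not settled here. We do not decide attainment at the single radius $R=R_*$ for all weights; by Theorem \ref{th1}$\mathrm{(c)}$ both answers occur. Also, for $k\geq2$ we have a closed formula for $S$ only when $J=\{k\}$ and $\theta=\alpha_k-k$.
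\end{remark}

Several ideas below come from earlier work. The compactness argument in Theorem \ref{th1} is that of Brezis--Nirenberg \cite{BN} and Lions \cite{Lions}, and thresholds of a similar kind occur in \cite{BM,DD}. The zero counting behind Theorem \ref{th2} is the variation diminishing principle \cite{Karlin}. Sign changes of differences of translates were recently used by H.~Lu \cite{Lu} to prove uniqueness in the Hardy--Littlewood--Sobolev inequality; the kernel there is strictly positive, while ours is one-sided. For Theorem \ref{th3} we use the level set method of Moser and Adams \cite{Moser,Adams} and the strategy of Carleson and Chang \cite{CC} of exceeding the concentration level. The gain comes from a second order term, as in the energy expansions of \cite{MM}. Since the limiting profiles are not explicit here, we take them from the concentrating sequence itself and join them by a shorter neck.

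\subsection{Notation}
We write $p'=p/(p-1)$, $D=\mathrm d/\mathrm dt$ and $(a)_k=a(a+1)\cdots(a+k-1)$, and $B$ is Euler's Beta function. Positive constants $c,C$ may change from line to line. They do not depend on the indices of sequences.

\subsection{Organization of the paper}
Section \ref{s2} contains the basic estimates and the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section \ref{s3} and Theorem \ref{th3} in Section \ref{s4}.

\section{Preliminary lemmas and proof of Theorem \ref{th1}}\label{s2}

We recall two elementary facts. Let $P$ be a monic polynomial of degree $j$. On intervals $I$ of a given finite length,
\begin{equation}\label{loc}
\|y\|_{W^{j,p}(I)}\leq C\big(\|P(D)y\|_{L^p(I)}+\|y\|_{L^p(I)}\big),
\end{equation}
and $W^{j,p}(I)$ embeds compactly in $C^{j-1}(\overline I)$ for $j\geq1$. If the roots of $P$ are real, simple and at most $-\lambda<0$, variation of constants gives, for $0\leq i<j$ and $t\geq t_0$,
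\begin{equation}\label{ode}
|y^{(i)}(t)|\leq Ce^{-\lambda(t-t_0)}\sum_{l<j}|y^{(l)}(t_0)|+C\int_{t_0}^te^{-\lambda(t-s)}|P(D)y(s)|\dd s.
\end{equation}

In this section and the next, $\sigma=\sigma_k$, $q=p^*$ and $\delta_j=\sigma_j-\sigma$. Put $r=Re^{-t}$, $v(t)=r^\sigma u(r)$ and
\[
A_0=1,\qquad A_j=(D+\sigma)(D+\sigma+1)\cdots(D+\sigma+j-1).
\]
Then $A_jv=(-1)^jr^{\sigma+j}u^{(j)}$, so $\|u\|_{L^q_\theta}=\|v\|_q$ and
\[
\|u\|^p_{X^{k,p}_R}=E_R(v):=\sum_{j=0}^kR^{p\delta_j}\int_0^\infty|A_jv|^pe^{-p\delta_jt}\dd t.
\]
Write $E(v;I)=\sum_{j\in J}\int_I|A_jv|^p\dd t$. The operator $A_k\colon W^{k,p}(\R)\to L^p(\R)$ is an isomorphism, whose inverse is convolution with
\[
K(t)=\frac{e^{-\sigma t}(1-e^{-t})^{k-1}}{(k-1)!}\,\mathbf 1_{\{t>0\}}.
\]
Hence $S=\inf E(v;\R)/\|v\|_q^p$ over $W^{k,p}(\R)\setminus\{0\}$, and $S>0$.

\begin{lemma}\label{hardy}
If $0\leq i\leq j\leq k$ and $\gamma>-\sigma$, then
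\[
\|e^{-\gamma t}v^{(i)}\|_{L^p(0,\infty)}\leq C\big(\|e^{-\gamma t}A_jv\|_{L^p(0,\infty)}+\|v\|_{L^p(0,1)}\big).
\]
In particular $\|v\|^p_{W^{k,p}(0,\infty)}\leq CE_R(v)$, and the two sides are comparable if $\delta\geq0$.
\end{lemma}
\begin{proof}
For $i<j$, use \eqref{ode} with $t_0=0$ and $\lambda=\sigma$. Bound the initial values by \eqref{loc} and the integral by Young's convolution inequality. The case $i=j$ follows by solving for $v^{(j)}$ in the expression $A_jv$. For the last statement take $j=k$ and $\gamma=0$.
\end{proof}

\begin{lemma}\label{split}
Let either $I=\R$ and $\widehat E=E(\cdot\,;\R)$, or $\delta\geq0$, $I=(0,\infty)$ and $\widehat E=E_R$. If $v_n\rightharpoonup v$ in $W^{k,p}(I)$, $\|v_n\|_q=1$ and $\tau=\|v\|_q^q$, then
\[
\liminf_{n\to\infty}\widehat E(v_n)\geq\widehat E(v)+S(1-\tau)^{p/q}.
\]
\end{lemma}
\begin{proof}
Fix $M\in\mathbb N$. For each $n$ there is an integer $i\in[M,2M)$ such that the $p$th power of the $W^{k,p}$ norm of $v_n$ on $I\cap\{i<|t|<i+1\}$ is at most $C/M$. Multiply $v_n$ by a cut-off that vanishes for $|t|\leq i$ and equals $1$ for $|t|\geq i+1$. By the definition of $S$,
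\[
S\|v_n\|^p_{L^q(I\cap\{|t|>2M\})}\leq E(v_n;I\cap\{|t|>M\})+C/M.
\]
Add the part of $\widehat E(v_n)$ coming from $\{|t|<M\}$, which is weakly lower semicontinuous. Since $v_n\to v$ locally uniformly, the claim follows on letting $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{lemma}\label{poly}
Let $\delta\geq0$ and $J\neq\{0,\ldots,k\}$. No polynomial of degree less than $d$ attains $S_R$.
\end{lemma}
\begin{proof}
An extremal polynomial $u$ of degree $l<d$ would satisfy, for some $c>0$,
\[
\sum_{j\leq l}\int_0^R|u^{(j)}|^{p-2}u^{(j)}\varphi^{(j)}r^{\alpha_j}\dd r=c\int_0^R|u|^{q-2}u\varphi\,r^\theta\dd r\qquad\forall\varphi\in X^{k,p}_R.
\]
If $l\geq1$, take $\varphi=(r-R+\varepsilon)_+^{k+1}$. The term $j=l$ has exact order $\varepsilon^{k+2-l}$, and all other terms are $O(\varepsilon^{k+3-l})$. This is impossible for small $\varepsilon$. If $l=0$, the equation forces $\alpha_0=\theta$. But $0\in J$, so $\alpha_0+1=p\sigma<q\sigma=\theta+1$.
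\end{proof}

The next proposition is the example announced in Theorem \ref{th1}(c).

\begin{prop}\label{example}
Let $k=1$, $p=2$, $\alpha_1=\theta=2$ and $\alpha_0=n$ with $n$ large. There is $R_0$ such that $S_R<S$ for $R<R_0$, while $\|u\|^2_{X^{1,2}_{R_0}}>S\|u\|^2_{L^6_2}$ for all $u\neq0$.
\end{prop}
\begin{proof}
Rescale to $(0,1)$ and put $\lambda=R^n$, $y=ru$. Then $y$ ranges over the functions in $H^1(0,1)$ with $y(0)=0$, and the quotient is
\[
\frac{N_\lambda(y)}{\big(\int_0^1y^6r^{-4}\dd r\big)^{1/3}},\qquad N_\lambda(y)=\int_0^1\big(y'^2+\lambda r^{n-2}y^2\big)\dd r-y(1)^2.
\]
In these variables \eqref{defS} reads $S(\int_0^\infty\phi^6r^{-4})^{1/3}\leq\int_0^\infty\phi'^2$ for $\phi(0)=0$. Equality holds for $\phi_\varepsilon=r(r^2+\varepsilon^2)^{-1/2}$ by \cite{Bliss}.

Let $Y''=\lambda r^{n-2}Y$, $Y(0)=1$, $Y'(0)=0$. For $0\leq\lambda\leq2n$, integration gives $1\leq Y\leq1+4r^n/(n-1)\leq2$ and $Y'(1)\geq\lambda/(n-1)$. So $Y'(1)-Y(1)$ is negative at $\lambda=0$ and positive at $\lambda=2n$. Fix $\lambda_0=R_0^n\in(0,2n)$ where it vanishes, and let $Y$ be the corresponding solution. Integration by parts gives
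\[
N_{\lambda_0}(Y\phi)=\int_0^1Y^2\phi'^2\dd r.
\]
Let $\phi\neq0$ and $\psi(r)=\int_0^{\min\{r,1\}}|\phi'|$. For large $n$ we have $\int_0^1(Y^6-1)r^{-4}<1/3=\int_1^\infty r^{-4}$. Therefore
\[
\int_0^1(Y\phi)^6r^{-4}\leq\int_0^1\psi^6r^{-4}+\psi(1)^6\int_0^1(Y^6-1)r^{-4}<\int_0^\infty\psi^6r^{-4}.
\]
Since $N_{\lambda_0}(Y\phi)\geq\int_0^\infty\psi'^2$, the strict inequality at $R_0$ follows.

Now let $\lambda<\lambda_0$, and write $\int_0^\infty\phi_\varepsilon'^2=c_1/\varepsilon$. From $\phi_\varepsilon'\leq\varepsilon^2r^{-3}$ and $\phi_\varepsilon\to1$ we get $N_\lambda(Y\phi_\varepsilon)\leq c_1/\varepsilon-c+o(1)$ with $c>0$. On the other hand,
\[
S\Big(\int_0^1(Y\phi_\varepsilon)^6r^{-4}\Big)^{1/3}\geq S\Big(\int_0^\infty\phi_\varepsilon^6r^{-4}-\frac13\Big)^{1/3}=\frac{c_1}\varepsilon-O(\varepsilon^2).
\]
Hence $S_R<S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(a) Choose $j$ with $\delta_j<0$, and $\gamma$ with $\max\{\delta_j,-\sigma\}<\gamma<0$. By Lemma \ref{hardy}, a set on which $E_R$ is bounded is bounded in $W^{k,p}(0,\infty)$ and in $L^p(e^{-p\gamma t}\mathrm dt)$. It is therefore bounded in $L^\infty$, has uniformly small tails in $L^q$, and is precompact in $L^q$. Attainment follows.

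\medskip\noindent(b) \textbf{Step 1: the threshold.} Translating compactly supported functions to $+\infty$ gives $S_R\leq S$. For $R_1<R_2$ we have $E_{R_1}\leq E_{R_2}\leq(R_2/R_1)^CE_{R_1}$, so $S_R$ is continuous and nondecreasing in $R$.

We claim that $S_R<S$ for small $R$. For small $\eta>0$ take $V\in W^{k,p}(\R)$ with $\|V\|_q=1$ and $E(V;\R)\leq S+\eta/2$. Translate it so that $E(V;(-\infty,0))=\eta$. Since $V=K*A_kV$ and $K$ vanishes on $(-\infty,0)$, Young's inequality gives $\int_{-\infty}^0|V|^q\leq C\eta^{q/p}$. The restriction $v$ of $V$ to $(0,\infty)$ thus satisfies
\[
E(v;(0,\infty))\leq S-\eta/2,\qquad\|v\|_q^p\geq1-C\eta^{q/p}.
\]
As $q>p$, we have $E(v;(0,\infty))<S\|v\|_q^p$ for small $\eta$. Also $E_R(v)\to E(v;(0,\infty))$ as $R\to0$, which proves the claim. We set $R_*=\sup\{R:S_R<S\}$. If $J=\{0,\ldots,k\}$, then $S_R$ is constant and $R_*=\infty$.

\textbf{Step 2: attainment.} Let $R<R_*$, and let $v$ be a weak limit of a minimizing sequence normalized in $L^q$. Lemma \ref{split} gives
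\[
S_R\geq E_R(v)+S(1-\tau)^{p/q}\geq S_R\tau^{p/q}+S(1-\tau)^{p/q}.
\]
Since $S_R<S$, this forces $\tau=1$, and $v$ is an extremal. If $R>R_*$ and $v$ is an extremal, then $S\|v\|_q^p=E_R(v)\geq E_{R_*}(v)\geq S\|v\|_q^p$. Hence $A_dv=0$, that is, $u^{(d)}=0$. This contradicts Lemma \ref{poly}.

\textbf{Step 3: finiteness of $R_*$.} We may assume $J\neq\{0,\ldots,k\}$. If $\Pi\leq S$, Lemma \ref{poly} gives $S_R<\Pi\leq S$ for all $R$, so $R_*=\infty$.

Suppose $\Pi>S$. Extend $v$ to the left of a point $T>0$ by its Taylor polynomial of degree $k-1$ at $T$ times a fixed cut-off. This gives
\begin{equation}\label{ext}
S\|v\|^p_{L^q(T,\infty)}\leq E(v;(T,\infty))+C_0\sum_{i<k}|v^{(i)}(T)|^p,
\end{equation}
with $C_0$ independent of $T$. Put $\Theta(v)=S\|v\|^p_{L^q(0,T)}+C_0\sum_{i<k}|v^{(i)}(T)|^p$. The kernel of $A_d$ is spanned by finitely many decaying exponentials, and $\Pi>S$. So we can fix $T$ such that $\Theta(v)<E(v;(0,T))$ for every nonzero $v$ in this kernel. Then, for some $C_1$,
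\begin{equation}\label{ehr}
\Theta(v)\leq E(v;(0,T))+C_1\|A_dv\|^p_{L^p(0,T)}\qquad\forall v\in W^{k,p}(0,T).
\end{equation}
Indeed, otherwise there are $v_n$ with $1=\Theta(v_n)>E(v_n;(0,T))+n\|A_dv_n\|^p_{L^p(0,T)}$. By \eqref{loc}, a subsequence converges weakly in $W^{k,p}$ and strongly in $C^{k-1}$. Its limit $v$ has $A_dv=0$ and $\Theta(v)=1\geq E(v;(0,T))$, a contradiction.

Add \eqref{ext} and \eqref{ehr}. Since $q>p$ and $\delta_d>0$, for large $R$ we obtain
\[
S\|v\|_q^p\leq E(v;(0,\infty))+C_1\|A_dv\|^p_{L^p(0,T)}\leq E_R(v).
\]
Thus $R_*<\infty$.

\medskip\noindent(c) Here $J=\{k\}$. Let $R_n\uparrow R_*$, and let $v_n$ be extremals for $S_{R_n}$ with $\|v_n\|_q=1$. We may assume $v_n\rightharpoonup v$. Since $E_{R_*}(v_n)\to S$, Lemma \ref{split} gives $\tau^{p/q}+(1-\tau)^{p/q}\leq1$. So either $\tau=1$ and $v$ is an extremal, or $v=0$.

Suppose $v=0$. Put $f_n=A_kv_n$ and
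\[
\widetilde v_n=K*(f_n\mathbf 1_{(1,\infty)}),\qquad\varepsilon_n=E_{R_n}(v_n)-\|f_n\|^p_{L^p(1,\infty)}>0.
\]
The function $h_n=v_n-\widetilde v_n$ equals $v_n$ on $(0,1)$ and solves $A_kh_n=0$ on $(1,\infty)$. By \eqref{loc} and \eqref{ode}, $|h_n(t)|\leq C\varepsilon_n^{1/p}e^{-\sigma t}$. Lemma \ref{hardy}, applied to an index $j<k$ with $\delta_j=\delta$, gives $\int_0^\infty|v_n|^pe^{-p\delta t}\leq C\varepsilon_n$. By H\"older's inequality,
\[
\int_0^\infty|v_n|^{q-1}|h_n|\dd t\leq C\varepsilon_n\Big(\int_0^\infty|v_n|^{p(q-p)}e^{-p(\sigma-(p-1)\delta)t}\dd t\Big)^{1/p}=o(\varepsilon_n).
\]
The last step uses dominated convergence and $\sigma>(p-1)\delta$. By convexity, $\|\widetilde v_n\|_q^q\geq1-q\int|v_n|^{q-1}|h_n|=1-o(\varepsilon_n)$. Hence
\[
S-o(\varepsilon_n)\leq S\|\widetilde v_n\|_q^p\leq\|f_n\|^p_{L^p(1,\infty)}=S_{R_n}-\varepsilon_n<S-\varepsilon_n,
\]
a contradiction. Finally, in Proposition \ref{example} we have $R_*=R_0$, and $S_{R_*}$ is not attained.
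\end{proof}

\section{The limiting inequality and proof of Theorem \ref{th2}}\label{s3}

Let $\check K(t)=K(-t)$, $\check A_k=\prod_{i<k}(-D+\sigma+i)$ and $\kappa=(q-1)(p'-1)>1$. We consider positive continuous solutions of
\begin{equation}\label{sys}
v=K*g^{p'-1},\qquad g=\check K*v^{q-1},\qquad v(t)\to0\text{ as }|t|\to\infty.
\end{equation}
They solve $A_kv=g^{p'-1}$, $\check A_kg=v^{q-1}$, and so are real analytic. The derivatives of $v$ and $g$ of order at most $k$ are bounded. We write $f\asymp h$ if $f/h$ lies between two positive constants.

\begin{lemma}\label{asym}
For a solution of \eqref{sys}, $e^{\sigma t}v(t)$ has a finite positive limit as $t\to+\infty$. Moreover, $g\asymp e^{-(q-1)\sigma t}$ near $+\infty$, while $g\asymp e^{\sigma t}$ and $v\asymp e^{(p'-1)\sigma t}$ near $-\infty$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ with $\eta\max\{q-1,\kappa\}<\sigma$. Let $\omega(t)=\min\{e^{\eta|t|},M\}$ and $Y=\sup v\omega$. Since $\omega(t)\leq e^{\eta|t-s|}\omega(s)$, the equations give first $g\leq C(Y/\omega)^{q-1}$ and then $v\leq C(Y/\omega)^\kappa$, with $C$ independent of $M$. So $v\omega\leq CYv^{1-1/\kappa}\leq Y/2$ outside a compact set independent of $M$. Thus $Y$ is bounded as $M\to\infty$, and $v$ and $g$ decay exponentially.

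If $v=O(e^{-\gamma t})$ at $+\infty$, then $g^{p'-1}=O(e^{-\kappa\gamma t})$. If $\kappa\gamma\leq\sigma$, this yields $v=O(e^{-\gamma't})$ for every $\gamma'<\kappa\gamma$. After finitely many steps we reach $\kappa\gamma>\sigma$. Dominated convergence then gives
\[
e^{\sigma t}v(t)\to\frac1{(k-1)!}\int_\R e^{\sigma s}g^{p'-1}\dd s\in(0,\infty).
\]
The estimate for $g$ follows from the second equation. At $-\infty$, exchange the roles of $v$ and $g$.
\end{proof}

We use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. Let the constant matrix $M$ have distinct real eigenvalues $\lambda_i$ with eigenvectors $\xi_i$, and let $N(t)$ be integrable near $+\infty$. Then $x'=(M+N(t))x$ has a basis of solutions $x_i$ with $e^{-\lambda_it}x_i(t)\to\xi_i$.

\begin{prop}\label{uniq}
Any two solutions of \eqref{sys} differ by a translation.
\end{prop}
\begin{proof}
Translate the solutions $(v_1,g_1)$ and $(v_2,g_2)$ so that $z=v_1-v_2$ satisfies $e^{\sigma t}z\to0$ at $+\infty$. Suppose $z\not\equiv0$, and put $y=g_1-g_2$. By the mean value theorem,
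\[
A_kz=\phi y,\qquad\check A_ky=\psi z,
\]
with continuous $\phi,\psi>0$ satisfying $\phi\asymp g_1^{p'-2}$ and $\psi\asymp v_1^{q-2}$.

We first show that $z$ and $y$ have finitely many zeros. By Lemma \ref{asym}, near either end of $\R$ we have $\phi\asymp e^{-b_1|t|}$ and $\psi\asymp e^{-b_2|t|}$ with $b_1+b_2=(\kappa-1)\sigma>0$. Take $b\in(-b_1,b_2)$ and put $\widetilde y=e^{b|t|}y$. Near that end, $(z,\ldots,z^{(k-1)},\widetilde y,\ldots,\widetilde y^{(k-1)})$ is a nonzero solution of a linear system whose matrix is constant up to an exponentially small term. The constant part consists of two companion blocks. Its eigenvalues are real, and they are distinct for a suitable $b$. Each eigenvector has a nonzero $z$ or $\widetilde y$ entry. By Levinson's theorem, one of $z$, $y$ has no zeros near that end. By Rolle's theorem and the equations, if one of them had zeros tending to that end, so would the other. So neither has, and by analyticity both have finitely many zeros.

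Let $Z(h)$ be the number of distinct real zeros of $h$. For bounded $h$ and $\lambda>0$, the function $e^{\lambda t}h$ vanishes at $-\infty$, so Rolle's theorem gives $Z((D+\lambda)h)\geq Z(h)$. If $e^{\lambda t}h$ also vanishes at $+\infty$, we gain one more zero. This is the case for $h=z$ and $\lambda=\sigma$. In the same way, $Z((-D+\lambda)h)\geq Z(h)$. Therefore
\[
Z(z)=Z(\check A_ky)\geq Z(y)=Z(A_kz)\geq Z(z)+1,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(v_n)$ be a minimizing sequence with $\|v_n\|_q=1$. It is bounded in $W^{k,p}(\R)$, and $1\leq\|v_n\|_\infty^{q-p}\|v_n\|_p^p$. After translations it has a nonzero weak limit. Lemma \ref{split} gives $\tau^{p/q}+(1-\tau)^{p/q}\leq1$ with $\tau>0$. So $\tau=1$ and $S$ is attained.

Let $v$ be any extremal and $f=A_kv$. We have $|K*f|\leq K*|f|$, with equality everywhere only if $f$ has one sign. So we may assume $f\geq0$. The Euler--Lagrange equation is $f^{p-1}=c\,\check K*v^{q-1}$ with $c>0$. As $v>0$ near $+\infty$, we get $f>0$, and then $v>0$, on $\R$. Since $q\neq p$, a multiple of $v$ solves \eqref{sys}. Proposition \ref{uniq} gives the uniqueness.

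Now let $\theta=\alpha_k-k$ and $b=\theta+1=q\sigma$. One checks that
\[
(a+k)(p-1)=b,\qquad(\sigma+k)(p-1)=b-\sigma,\qquad a(q-1)=b+k.
\]
With $r=e^{-t}$, put $v_c(t)=r^\sigma(1+r)^{-c}$. Then $A_kv_c=(c)_kr^{\sigma+k}(1+r)^{-c-k}$. Hence $g:=(A_kv_a)^{p-1}$ equals $(a)_k^{p-1}v_b(-t)$, and
\[
\check A_kg=(a)_k^{p-1}(b)_k\,r^{b-\sigma}(1+r)^{-b-k}=(a)_k^{p-1}(b)_k\,v_a^{q-1}.
\]
Since $a,b>\sigma$, these functions and their derivatives decay exponentially at both ends. So a multiple of $v_a$ solves \eqref{sys}, and $v_a$ is an extremal by Proposition \ref{uniq}. Multiplying the last equation by $v_a$ and integrating, we get $S=(a)_k^{p-1}(b)_k\|v_a\|_q^{q-p}$. Finally, $\|v_a\|_q^q=B(b,aq-b)=B(b,a+k)$.
\end{proof}

\section{The Adams-Trudinger-Moser inequality and proof of Theorem \ref{th3}}\label{s4}

Put $\beta=\theta+1$, $r=Re^{-t}$ and $w(t)=u(r)$. Let $P_0=1$ and, for $j\geq1$,
\[
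Q_j=(D+1)\cdots(D+j-1),\qquad P_j=Q_jD,\qquad c_j=(j-1)!,
\]
with $Q_1=1$. Then $P_jw=(-1)^jr^ju^{(j)}$, and
\[
\|u\|^p_{X^{k,p}_R}=\sum_{j=0}^kR^{p\sigma_j}\int_0^\infty|P_jw|^pe^{-p\sigma_jt}\dd t,\qquad r^\theta|\mathrm dr|=R^\beta e^{-\beta t}\dd t.
\]

\subsection{The cases $\mu_*=0$ and $\mu_*=\infty$}

\begin{prop}\label{degen}
If $\mu_*=0$, then $\ell_\mu=\infty$ for all $\mu>0$. If $\mu_*=\infty$, then $X^{k,p}_R\hookrightarrow L^\infty$.
\end{prop}
\begin{proof}
Let $\nu>0$, $\varepsilon=\nu/(kp)$ and $\rho=p(\varepsilon-\min\{\sigma_0,0\})$. Fix $\varphi\in C_0^\infty(0,1)\setminus\{0\}$ and set $w_T(t)=e^{\varepsilon T}\varphi(e^{\rho T}(t-T))$. Then
\[
\|e^{-\sigma_jt}P_jw_T\|_p\leq Ce^{(\varepsilon+\rho(j-1/p)-\sigma_j)T}\leq C\qquad(0\leq j\leq k).
\]
After normalization, the exponential integral is at least $c\exp(c\mu e^{p'\varepsilon T}-(\beta+\rho)T)$, which tends to infinity with $T$.

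Now let $\mu_*=\infty$ and $\|u\|_{X^{k,p}_R}\leq1$. On $I=(t,t+1)$ we have $\|P_jw\|_{L^p(I)}\leq Ce^{\sigma_jt}$ for all $j$. If $\sigma_0>0$, then $\sigma_j<0$ for some $j\geq1$. By \eqref{loc} and \eqref{ode}, applied to $Q_j$ and $w'$, we get $\int_I|w'|\leq Ce^{-ct}$, so $|w|\leq C$. If $\sigma_0\leq0$, then $\sigma_j+(jp-1)\sigma_0\leq0$ for some $j\geq1$. The Gagliardo--Nirenberg inequality and \eqref{loc} give
\[
\|w\|^{jp}_{L^\infty(I)}\leq C\|w\|_{L^p(I)}^{jp-1}\|w\|_{W^{j,p}(I)}\leq Ce^{(jp-1)\sigma_0t}(e^{\sigma_0t}+e^{\sigma_jt})\leq C.\qedhere
\]
\end{proof}

\subsection{The inequality at the critical exponent}
Until the final proof we assume $0<\mu_*<\infty$. Thus $\emptyset\neq J_0\subset\{1,\ldots,k\}$ and $\sigma_j>0$ for $j\notin J_0$. Put $m=\max J_0$, $\Gamma=\sum_{j\in J_0}c_j^p$ and
\begin{gather*}
\mathcal H(w)=\frac1\Gamma\sum_{j\in J_0}|P_jw|^p,\qquad\mathcal L(w)=\frac1\Gamma\sum_{j\notin J_0}R^{p\sigma_j}\int_0^\infty|P_jw|^pe^{-p\sigma_jt}\dd t,\\
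\mathcal E(w)=\int_0^\infty\mathcal H(w)\dd t+\mathcal L(w),\qquad\mathcal F(w)=\int_0^\infty e^{\beta(|w|^{p'}-t)}\dd t.
\end{gather*}
Replacing $w$ by $\Gamma^{1/p}w$, we see that $\ell_{\mu_*}=R^\beta\sup_{\mathcal E\leq1}\mathcal F$.

The function $\Phi(x)=|1+x|^p-1-px$ is convex and comparable to $x^2(1+|x|)^{p-2}$. Hence $\Phi(x+y)\leq C(\Phi(x)+\Phi(y))$, $\Phi(\lambda x)\leq C_\lambda\Phi(x)$ for real $\lambda$, and $|x|^p\leq C(1+\Phi(x))$. Define
\[
\mathcal B(W)=\frac1\Gamma\sum_{j\in J_0}c_j^p\,\Phi\Big(\frac{Q_j(W'-1)}{c_j}\Big)\geq0,\qquad\Lambda W=\frac1\Gamma\sum_{j\in J_0}c_j^{p-1}Q_jW.
\]
Since $Q_j1=c_j$, the difference $\Lambda W-W$ is a linear combination of $W',\ldots,W^{(m-1)}$, and
\[
\mathcal H(W)=\mathcal B(W)+p(\Lambda W)'-(p-1).
\]
Integrating over $(0,T)$, we obtain the basic identity
\begin{equation}\label{ident}
\mathcal E(W)=\mathcal D_T(W)+p\big(\Lambda W(T)-\Lambda W(0)\big)-(p-1)T,
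\end{equation}
where
\[
\mathcal D_T(W)=\int_0^T\mathcal B(W)\dd t+\int_T^\infty\mathcal H(W)\dd t+\mathcal L(W)\geq0.
\]

\begin{lemma}\label{radial}
Let $\mathcal E(W)<\infty$, $T>0$ and $\mathcal D=\mathcal D_T(W)$. For all unit intervals $I\subset[0,\infty)$ and all $s\geq0$,
\begin{gather}
|W(0)|+\|W'\|_{W^{m-1,p}(I)}+\|\Lambda W-W\|_\infty\leq C(1+\mathcal D)^{1/p},\label{r1}\\
|W(T+s)-W(T)|\leq C(1+\mathcal D)^{1/p}(1+s^{1/p'}),\label{r2}
\end{gather}
with $C$ independent of $W$ and $T$.
\end{lemma}
\begin{proof}
We have $\int_I|P_mW|^p\leq C(1+\mathcal D)$. Since $0\notin J_0$, also $\int_0^1|W|^p\leq C\mathcal D$. By \eqref{loc}, $|W^{(i)}(0)|\leq C(1+\mathcal D)^{1/p}$ for $i<m$. Applying \eqref{ode} to $Q_m$ and $W'$, we get the same bound for $W',\ldots,W^{(m-1)}$ on all of $[0,\infty)$. Solving for $W^{(m)}$ in $P_mW$ completes \eqref{r1}. By H\"older's inequality $|(\Lambda W)'|\leq\mathcal H(W)^{1/p}$, so $|\Lambda W(T+s)-\Lambda W(T)|\leq\mathcal D^{1/p}s^{1/p'}$. Together with \eqref{r1}, this gives \eqref{r2}.
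\end{proof}

For $\lambda\geq1$ let $\Omega_\lambda(w)=\{t\geq0:|w(t)|^{p'}\geq t-\lambda\}$.

\begin{lemma}\label{level}
There are $C$ and $C_1\geq1$ such that the following holds whenever $\mathcal E(w)\leq1$.

\noindent$\mathrm{(i)}$ $|w(t)|^{p'}\leq t+C$ for all $t\geq0$.

\noindent$\mathrm{(ii)}$ Let $T\in\Omega_\lambda(w)$ with $T\geq C_1\lambda$, and let $W=\pm T^{1/p}w$ with the sign chosen so that $W(T)\geq0$. Then
\[
\mathcal D_T(W)+|W(T)-T|\leq C\lambda,\qquad\Omega_\lambda(w)\subset[0,T+C_1\lambda].
\]
\end{lemma}
\begin{proof}
Define $W$ as in (ii) for any $T\geq1$. Then $\mathcal E(W)\leq T$ and $|w|^{p'}=T|W/T|^{p'}$. By \eqref{ident}, \eqref{r1} and Young's inequality,
\begin{equation}\label{key}
\tfrac12\mathcal D_T(W)+p(W(T)-T)\leq C.
\end{equation}
So $W(T)\leq T+C$, which gives (i) for $t\geq1$. For $t\leq1$, use \eqref{loc}.

If $T\in\Omega_\lambda(w)$ and $T\geq\lambda$, then $W(T)\geq T(1-\lambda/T)^{1/p'}\geq T-\lambda$. Now \eqref{key} gives the first claim of (ii). By \eqref{r2}, $|W(T+s)|\leq T+\xi$ with $\xi=C\lambda^{1/p}(1+s^{1/p'})$. Therefore
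\[
|w(T+s)|^{p'}\leq T+C\xi+C\xi^{p'}T^{1-p'}\leq T+C\lambda+\frac s4+C\Big(\frac\lambda T\Big)^{p'-1}(1+s).
\]
If $T/\lambda$ is large enough, the right side is at most $T+s/2+C\lambda$. Then $T+s\in\Omega_\lambda(w)$ forces $s\leq C\lambda$.
\end{proof}

By (ii), any two points of $\Omega_\lambda(w)\cap[C_1\lambda,\infty)$ are at distance at most $C_1\lambda$. So $|\Omega_\lambda(w)|\leq2C_1\lambda$. Summing over the sets $\Omega_{\lambda+i+1}\setminus\Omega_{\lambda+i}$, $i\geq0$, and using (i) on $\Omega_1$, we obtain for $\mathcal E(w)\leq1$
\begin{equation}\label{tail}
\int_{[0,\infty)\setminus\Omega_\lambda(w)}e^{\beta(|w|^{p'}-t)}\dd t\leq C\lambda e^{-\beta\lambda},\qquad\mathcal F(w)\leq C.
\end{equation}
In particular $\ell_{\mu_*}<\infty$.

\subsection{Concentrating sequences are not maximizing}

\begin{prop}\label{conc}
Let $\mathcal E(w_n)\leq1$ and $T_n\in\Omega_{\lambda_0}(w_n)$, with $\lambda_0$ fixed and $T_n\to\infty$. Then $\liminf\mathcal F(w_n)<\sup_{\mathcal E\leq1}\mathcal F$.
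\end{prop}
\begin{proof}
\textbf{Step 1: two profiles.} Let $W_n=\pm T_n^{1/p}w_n$ be as in Lemma \ref{level}, and put $V_n(s)=W_n(T_n+s)-T_n$. Then $\mathcal D_{T_n}(W_n)$ and $V_n(0)$ are bounded. By \eqref{r1} and \eqref{loc}, along a subsequence,
\[
W_n\rightharpoonup G\text{ in }W^{k,p}_{\mathrm{loc}}([0,\infty)),\qquad V_n\rightharpoonup V\text{ in }W^{m,p}_{\mathrm{loc}}(\R).
\]
Both sequences also converge in $C^{m-1}_{\mathrm{loc}}$. The functions $G'$ and $V'$ are bounded in $W^{m-1,p}(I)$, uniformly over unit intervals $I$. From $\mathcal E(W_n)\leq T_n$, \eqref{ident} and weak lower semicontinuity,
\begin{equation}\label{budget}
\int_0^\infty\mathcal B(G)+\mathcal L(G)+\int_{-\infty}^0\mathcal B(V)+\int_0^\infty\mathcal H(V)+p\big(\Lambda V(0)-\Lambda G(0)\big)\leq0.
\end{equation}
Locally uniformly, $w_n\to0$ and
\[
|w_n(T_n+s)|^{p'}-T_n-s=T_n\big|1+V_n(s)/T_n\big|^{p'}-T_n-s\to p'V(s)-s.
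\]
For $\lambda\geq\lambda_0$ and large $n$, the set $\Omega_\lambda(w_n)$ lies in $[0,C_1\lambda]\cup[T_n-C_1\lambda,T_n+C_1\lambda]$. So \eqref{tail} gives
\begin{equation}\label{lim}
\mathcal F(w_n)\to\frac1\beta+\mathcal I,\qquad\mathcal I:=\int_\R e^{\beta(p'V(s)-s)}\dd s<\infty.
\end{equation}
We now construct $w$ with $\mathcal E(w)\leq1$ and $\mathcal F(w)>1/\beta+\mathcal I$.

\textbf{Step 2: where to cut.} Let $y=G'-1$ on $(0,\infty)$ and $y=V'-1$ on $(-\infty,0)$. By \eqref{budget}, $\Phi(Q_my)$ is integrable on both half-lines. Apply \eqref{ode} to $Q_m$, with $t_0=0$ on the right half-line. On the left one let $t_0\to-\infty$, which is allowed because $y,\ldots,y^{(m-2)}$ are bounded. Jensen's inequality and Fubini's theorem show that $\Phi(y^{(i)})$ is integrable for $i\leq m-2$. The same follows for $i=m-1$ from the expression $Q_my$. Hence the numbers
\[
e_L=\sum_{i<m}\int_{L<|t|<L+1}\Phi(y^{(i)})\dd t+\sum_{j\notin J_0}\int_L^{L+1}|P_jG|^pe^{-p\sigma_jt}\dd t,\qquad L\in\mathbb N,
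\]
are summable. So $Le_L\to0$ along a sequence $L\to\infty$, to which we restrict from now on. Also, the integrals of $|y|$ over unit intervals tend to zero at $\pm\infty$. In particular,
\begin{equation}\label{slope}
V(s)=s+o(|s|)\qquad\text{as }s\to-\infty.
\end{equation}

\textbf{Step 3: gluing.} Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1/2,\infty)$. Put $\chi_L(t)=\chi(|t|-L)$ and $T=3L$. Define $U$ by $U(0)=G(0)$ and
\[
U'(t)=\begin{cases}
1+(\chi_Ly)(t),&0<t<L+1,\\
1,&L+1\leq t\leq2L-1,\\
1+(\chi_Ly)(t-T),&2L-1<t<T,\\
V'(t-T),&t>T.
\end{cases}
\]
Then $U=G$ on $[0,L]$, and $U(T+s)=T+h+V(s)$ for $s\geq-L$, where
\[
h=G(0)-V(0)+\int_\R\chi_Ly\dd t=o(L).
\]
Uniformly in $L$, $U'$ is bounded in $L^p$ on unit intervals, and $|U(t)|\leq C(1+t)$.

The two transition intervals contribute at most $Ce_L$ to $\int_0^T\mathcal B(U)$, and the middle interval contributes nothing. So the computation leading to \eqref{ident}, together with \eqref{budget}, gives
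\begin{equation}\label{main}
\int_0^\infty\mathcal H(U)\dd t+\mathcal L(G)\leq T+ph+Ce_L.
\end{equation}

As $V$ may have only $m$ derivatives, we smooth $U$. Let $\rho$ be a standard even mollifier supported in $[-\varepsilon,\varepsilon]$, with $\varepsilon=L^{-2p'}$. Put $\widetilde U=U$ on $[0,L+2]$ and $\widetilde U=U*\rho$ on $[L+2,\infty)$. Since $U$ is affine near $L+2$, we have $\widetilde U\in W^{k,p}_{\mathrm{loc}}([0,\infty))$, and Jensen's inequality gives $\int_0^\infty\mathcal H(\widetilde U)\leq\int_0^\infty\mathcal H(U)$. Moreover,
\[
|\widetilde U-U|\leq C\varepsilon^{1/p'}=CL^{-2}.
\]

We estimate $\mathcal L(\widetilde U)$ in three parts. The interval $[0,L]$ contributes at most $\mathcal L(G)$. On $I=[L,L+1]$, \eqref{loc} applied to $Q_j$ and $G'$ gives $\|P_jU\|_{L^p(I)}\leq C(1+\|P_jG\|_{L^p(I)})$ for $j\geq1$, while $|U|\leq CL$. So $I$ contributes at most $C(e_L+e^{-cL})$. For $t\geq L+1$ we have $|\widetilde U^{(i)}(t)|\leq C\varepsilon^{-i}(1+t)$, so this part contributes $O(e^{-cL})$. With \eqref{main}, we obtain
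\[
\mathcal E(\widetilde U)\leq N,\qquad\text{where }N=T+ph+o(1/L)\text{ and }N/L\to3.
\]

\textbf{Step 4: the gain.} Let $w=N^{-1/p}\widetilde U$, so that $\mathcal E(w)\leq1$. Uniformly for $s\geq-L$,
\[
\widetilde U(T+s)=N+\xi(s),\qquad\xi(s)=V(s)-(p-1)h+o(1/L).
\]
Put $\Psi(x)=|1+x|^{p'}-1-p'x\geq0$. Then $|w(T+s)|^{p'}=N+p'\xi+N\Psi(\xi/N)$. Because $p'(p-1)=p$, the shift $h$ cancels in the linear part:
\[
|w(T+s)|^{p'}-T-s=p'V(s)-s+N\Psi(\xi/N)+o(1/L).
\]
Consequently,
\[
\mathcal F(w)\geq\int_0^{2L}e^{-\beta t}\dd t+(1-o(1/L))\int_{-L}^\infty e^{\beta(p'V-s)}\big(1+\beta N\Psi(\xi/N)\big)\dd s.
\]
By \eqref{slope}, the part of $\mathcal I$ over $(-\infty,-L)$ is $O(e^{-cL})$. Also by \eqref{slope}, $V$ is nonconstant on some compact interval $I_0$. On $I_0$ we have $\xi/N\to0$ uniformly, so for large $L$
\[
\int_{I_0}N\Psi(\xi/N)\dd s\geq\frac cN\int_{I_0}\xi^2\dd s\geq\frac c{2N}\inf_{b\in\R}\int_{I_0}(V-b)^2\dd s\geq\frac{c'}L.
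\]
Therefore $\mathcal F(w)\geq1/\beta+\mathcal I+c''/L-o(1/L)$ with $c''>0$. For large $L$ this exceeds the limit in \eqref{lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The case $\mu_*=0$ and the finiteness for $\mu_*=\infty$ follow from Proposition \ref{degen}. Let $0<\mu_*<\infty$. By \eqref{tail}, $\ell_\mu<\infty$ for $\mu\leq\mu_*$.

For $\mu>\mu_*$, take $W_T(t)=\int_0^t\zeta_T$. Here $\zeta_T\in C_0^\infty(0,T)$ takes values in $[0,1]$, equals $1$ on $[1,T-1]$, and has derivatives bounded independently of $T$. Then $\mathcal E(W_T)\leq T+C$ and $W_T\geq T-2$ on $[T,\infty)$. Hence
\[
\ell_\mu\geq\frac{R^\beta}\beta\exp\Big(\beta\frac\mu{\mu_*}\frac{(T-2)^{p'}}{(T+C)^{p'-1}}-\beta T\Big)\to\infty\qquad\text{as }T\to\infty.
\]

Now let $\mu\leq\mu_*$ and let $(u_n)$ be a maximizing sequence. Along a subsequence, $u_n\rightharpoonup u$ in $X^{k,p}_R$ and $u_n\to u$ locally uniformly on $(0,R]$. If $\mu<\mu_*$, the exponential integrals converge by dominated convergence, using Proposition \ref{degen} or Lemma \ref{level}(i).

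If $\mu=\mu_*$, let $w_n\to w$ be the corresponding normalized functions of $t$. Each set $\Omega_\lambda(w_n)$ is bounded. By Proposition \ref{conc}, for every $\lambda$ these sets are bounded uniformly in $n$. Then \eqref{tail} shows that the tails of the integrals $\mathcal F(w_n)$ are uniformly small, so $\mathcal F(w_n)\to\mathcal F(w)$.

In all cases $u$ is a maximizer. It is nonzero, and its norm is $1$, since otherwise a multiple of $u$ would give a larger integral. As $X^{k,p}_R$ is uniformly convex, $u_n\to u$ strongly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. \textbf{128} (1988), 385--398.

\bibitem{Bliss} G. A. Bliss, \emph{An integral inequality}, J. London Math. Soc. \textbf{5} (1930), 40--46.

\bibitem{BM} H. Brezis and M. Marcus, \emph{Hardy's inequalities revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25} (1997), 217--237.

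\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CC} L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. \textbf{110} (1986), 113--127.

\bibitem{CFM} Ph. Cl\'ement, D. G. de Figueiredo and E. Mitidieri, \emph{Quasilinear elliptic equations with critical exponents}, Topol. Methods Nonlinear Anal. \textbf{7} (1996), 133--170.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{FSM} D. G. de Figueiredo, E. M. dos Santos and O. H. Miyagaki, \emph{Sobolev spaces of symmetric functions and applications}, J. Funct. Anal. \textbf{261} (2011), 3735--3770.

\bibitem{OO} J. F. de Oliveira and J. M. do \'O, \emph{Trudinger-Moser type inequalities for weighted Sobolev spaces involving fractional dimensions}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2813--2828.

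\bibitem{OS1} J. F. de Oliveira and J. Silva, \emph{On a Sobolev-type inequality and its minimizers}, arXiv:2307.10483.

\bibitem{OS2} J. F. de Oliveira and J. Silva, \emph{Minimizers and best constants for a weighted critical Sobolev inequality involving the polyharmonic operator}, arXiv:2505.09035.

\bibitem{DD} Z. Djadli and O. Druet, \emph{Extremal functions for optimal Sobolev inequalities on compact manifolds}, Calc. Var. Partial Differential Equations \textbf{12} (2001), 59--84.

\bibitem{DLP} J. M. do \'O, G. Lu and R. Ponciano, \emph{Sharp Sobolev and Adams-Trudinger-Moser embeddings on weighted Sobolev spaces and their applications}, arXiv:2302.02262.

\bibitem{DLP2} J. M. do \'O, G. Lu and R. Ponciano, \emph{Sharp higher order Adams' inequality with exact growth condition on weighted Sobolev spaces}, arXiv:2309.08566.

\bibitem{DMO} J. M. do \'O, A. C. Macedo and J. F. de Oliveira, \emph{A sharp Adams-type inequality for weighted Sobolev spaces}, Q. J. Math. \textbf{71} (2020), 517--538.

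\bibitem{HL} S. Hudson and M. Leckband, \emph{Extremals for Moser inequalities}, Arch. Ration. Mech. Anal. \textbf{171} (2004), 43--54.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{Lu} H. Lu, \emph{Uniqueness of extremizing pairs and convergence of alternating maximization for the critical Hardy-Littlewood-Sobolev inequality}, arXiv:2611.08222.

\bibitem{MM} G. Mancini and L. Martinazzi, \emph{The Moser-Trudinger inequality and its extremals on a disk via energy estimates}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 94.

\bibitem{Moser} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

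\bibitem{PO} R. D. da Silva Paiva and J. F. de Oliveira, \emph{A Trudinger-Moser inequality under a refined constraint in fractional dimensions and extremal functions}, arXiv:2604.04676.

\end{thebibliography}

\end{document}
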